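\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
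\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\trdeg}{trdeg}
\numberwithin{equation}{section}

\title[Unlikely intersections of bounded degree]{Unlikely intersections of bounded degree in semiabelian schemes and a Conjecture of Pink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pink conjectured that a generating section of a semiabelian scheme meets the algebraic subgroups of large codimension of the fibers only above a proper closed subset of the base. We prove this conjecture for points of bounded degree, for all split semiabelian schemes over bases of any dimension. The subgroups need not be flat, and when there is no isotrivial factor we allow a smaller codimension than the conjectured one. We deduce a version of Silverman's specialization theorem over higher dimensional bases, and results on the greatest common divisors of sections with an arbitrary subscheme. The proofs combine the geometry of numbers with Vojta's inequality, which was recently established.
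\end{abstract}

\maketitle

\section{Introduction}

The \emph{geometric divisibility sequence} of a section $\sigma_P$ of a group scheme records where the multiples of $\sigma_P$ meet the identity. Following work of Ailon and Rudnick \cite{AR}, Silverman \cite{Sil05} conjectured that, in relative dimension at least two, such a sequence usually returns to its first term infinitely often. Barroero, Capuano and Turchet \cite{BCT} proved this for split semiabelian schemes over a curve. The finiteness that drives their proof, \cite[Theorem 3.1]{BCT}, is a one dimensional case of the following conjecture.

\begin{conjecture}[{\cite[Conjecture 6.1]{Pink}}, split case]\label{conj:Pink}
Let $S$ be an irreducible variety over $\Qbar$ and let $\calG\to S$ be a semiabelian scheme whose generic fiber $G$ is split. Let $\sigma_P$ be a section, corresponding to a point $P$ such that $\Z\cdot P$ is Zariski dense in $G$. Then the points $s\in S(\Qbar)$ for which $\sigma_P(s)$ lies in an algebraic subgroup of $G_s$ of codimension greater than $\dim S$ are not Zariski dense in $S$.
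\end{conjecture}

Pink states the conjecture for a subvariety $X$ of $\calG$; one passes to the form above by taking $X$ as the base. By an example of Bertrand \cite{Ber}, the word ``split'' cannot be removed.

When $S$ is a curve and the subgroups are flat, that is, when they come from the generic fiber, the conjecture follows from work of many authors, including \cite{BMZ,MZ,HP,BC}; see \cite{BCT} for full references. In higher dimension, Gao and Habegger \cite{GH} settled the case of torsion points in abelian schemes, and the case of a constant abelian variety was recently proved in \cite{OAIZP}. Barroero, Capuano, Ge and Tropeano \cite{BCGT} treat flat subgroups of abelian schemes away from a degeneracy locus. To our knowledge, the general conjecture was open even for the points of $S$ that are rational over a fixed number field.

Our first result proves it for all points of bounded degree, in a stronger form. For a simple factor $B$ of the geometric generic fiber, let $\var(B)$ be the least transcendence degree over $\Qbar$ of a field of definition of $B$. This is $0$ for $\G_m$, and for an abelian variety it is the dimension of the corresponding subvariety of the moduli space. For $G\ne0$ put
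\[
v(G)=\min\{\var(B): B \text{ is a simple factor of } G\},
\]
so that $0\le v(G)\le\dim S$.

\begin{theorem}\label{thm:main}
Let $S$, $\calG$ and $P$ be as in Conjecture \ref{conj:Pink}, and let $d\ge1$. Then the points $s\in S(\Qbar)$ of degree at most $d$ for which $\sigma_P(s)$ lies in an algebraic subgroup of $G_s$ of codimension greater than $\dim S-v(G)$ are not Zariski dense in $S$.
\end{theorem}

No flatness or nondegeneracy is assumed. When $v(G)>0$ the theorem also covers intersections that are likely, and this is what our second result exploits.

For an abelian scheme without constant part over a curve, Silverman's specialization theorem \cite[Theorem C]{Sil83} shows that the group of sections specializes injectively at all but finitely many points of bounded degree. Over a base of higher dimension, N\'eron proved that the exceptional rational points form a thin set, and Masser \cite{Mas} proved that the exceptional points of bounded degree are sparse. Both results allow them to be Zariski dense.

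\begin{theorem}\label{thm:spec}
Let $\calA\to S$ be an abelian scheme over an irreducible variety over $\Qbar$. Suppose that every simple factor $B$ of the geometric generic fiber satisfies
\[
\dim B+\var(B)>\dim S .
\]
Let $\Gamma$ be a finitely generated group of sections and let $d\ge1$. Then there is a dense open subset $U$ of $S$ such that the specialization map $\Gamma\to A_s(\Qbar)$ is injective for every $s\in U(\Qbar)$ of degree at most $d$.
\end{theorem}

For instance, the hypothesis holds for every family that has a geometrically simple generic fiber and a generically finite map to the moduli space.

\begin{remark}
The strict inequalities in Theorems \ref{thm:main} and \ref{thm:spec} cannot be relaxed. Let $S\to C$ be a nonisotrivial elliptic scheme over a curve, with a nontorsion section $Q$. Pull it back to $S$, let $B$ be the new generic fiber, and let $T$ be the tautological section. Then $\dim B+\var(B)=2=\dim S$, and $T,Q$ are independent. However, $T-jQ$ vanishes on the image of $jQ$. These curves are copies of $C$, and for a suitable $d$ their points of degree at most $d$ are Zariski dense in $S$. Take $\Gamma=\Z T+\Z Q$, respectively $P=(T,Q)\in B^2$.
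\end{remark}

Finally we return to greatest common divisors. For a closed subscheme $Z$ of $\calG$ with generic fiber $Z_\eta$, and a section $\sigma_Q$ with $Q\notin Z_\eta$, put $D_{Q,Z}=\sigma_Q^{-1}(Z)$. When $S$ is a curve and $Z$ is a section, these are the divisors studied in \cite{BCT}.

\begin{theorem}\label{thm:gcd}
Let $\calG\to S$ be as in Conjecture \ref{conj:Pink}, with $\dim S\ge1$. Let $Z\subset\calG$ be a closed subscheme and $\Gamma$ a finitely generated group of sections. Assume one of the following:
\begin{itemize}
\item[(i)] $\Gamma=\Z\cdot P$ is Zariski dense in $G$, and $Z_\eta$ has codimension greater than $\dim S-v(G)$;
\item[(ii)] $v(G)=\dim S$.
\end{itemize}
Then, for every $d\geq1$, the points of degree at most $d$ in $\bigcup_{Q\in\Gamma\setminus Z_\eta}\supp D_{Q,Z}$ are not Zariski dense in $S$.
\end{theorem}

Case (ii) is a relative Mordell--Lang statement. It says that, for $s$ of bounded degree outside a proper closed subset, the only points of $\Gamma_s$ on $Z_s$ are the specializations of the points of $\Gamma$ on $Z_\eta$.

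\begin{remark}
All three theorems depend on Vojta's inequality with truncated counting function (Theorem \ref{thm:Vojta}). Its proofs \cite{OAIV,AAC} date from December 2026 and are not yet published in a journal; we use the inequality as a black box. We do not prove Conjecture \ref{conj:Pink} for points of unbounded degree. By Theorem \ref{thm:main}, the conjecture is now equivalent to a bound for the degrees of the unlikely points in a dense open subset of $S$, with no information needed on their heights. For curves in a constant abelian variety, degree bounds of this kind were obtained $p$-adically by Dogra and Pandit \cite{DP}.
\end{remark}

The proof of Theorem \ref{thm:main} has two parts. We consider a generic sequence of exceptional points, of height about $H$. In Section \ref{sec:small} we show that, after passing to a quotient, the varying relations force the coordinates of $\sigma_P(s)$ to lie in a group generated by points of height $o(H)$. In Section \ref{sec:height} we apply Vojta's inequality twice. The first application shows that the moduli of the fiber have height $o(H)$. The second shows that the locus of $P$ over the field of functions of height $o(H)$ is a coset. Since this field has smaller transcendence degree, we conclude by induction in Section \ref{sec:proofs}. Neither point counting nor an Ax--Schanuel theorem is used.

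Several ingredients have precedents. Separating heights by their order of growth is central in \cite{OAIZP}, and well chosen generators of the group spanned by the coordinates appear in \cite{BMZ}. The use of high fibered powers comes from Caporaso, Harris and Mazur \cite{CHM}. Proposition \ref{prop:moduli} is a weak form of the Lang--Silverman conjecture, which Gao and Gu \cite{GG} derive from a Szpiro type inequality. Height bounds like Proposition \ref{prop:coset} were deduced from Vojta's inequality by Ih \cite{Ih} for families of curves, and in \cite{Kra} for certain subvarieties of tori. Proposition \ref{prop:end} runs the classical argument of Tate, Zarhin and Faltings, starting from a uniform bound that we take from Turcas \cite{Tur}.

\section{Setting and Notations}\label{sec:setting}

Heights are absolute and logarithmic. The degree of a point of a variety over $\Qbar$ is computed on a fixed model over a number field; whether a set of points has bounded degree does not depend on the model.

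A semiabelian variety is \emph{split} if, over an algebraic closure, it is isogenous to a product $\prod_iB_i^{m_i}$, where each $B_i$ is $\G_m$ or a simple abelian variety and the $B_i$ are pairwise nonisogenous. The $B_i$ are its \emph{simple factors}. Its connected subgroups and its quotients are split, with simple factors among the $B_i$. A connected subgroup of $A\times\G_m^r$, with $A$ abelian, is the product of an abelian subvariety and a subtorus. The number $\var(B)$ is invariant under isogenies and extensions of the ground field. All group laws are written additively.

For a number field $F$ we put $\delta(F)=\log|\operatorname{disc}F|/[F:\Q]$. We will use the standard inequalities
\begin{equation}\label{eq:disc}
\delta(F)\le\delta(FF')\le\delta(F)+\delta(F'),\qquad \delta(\Q(a))\le 2e\,h(a)+\log e,
\end{equation}
where $e=[\Q(a):\Q]$.

Let $Y$ be a smooth, projective, geometrically irreducible variety over a number field $F_0$, and let $D$ be a reduced simple normal crossings divisor on $Y$, possibly zero. Fix a projective model of $Y$ outside a finite set of places $\Sigma$. For an algebraic point $y\notin D$ and $F=F_0(y)$, put
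\[
N^{(1)}(D,y)=\frac1{[F:\Q]}\sum_{w}\log \mathrm{N}w,
\]
where $w$ runs over the finite places of $F$, not above $\Sigma$, at which $y$ reduces into the closure of $D$. The following inequality is \cite[Conjecture 2.3]{Voj}.

\begin{theorem}[{\cite[Theorem A]{OAIV}}; see also \cite{AAC}]\label{thm:Vojta}
Let $M$ be an ample divisor on $Y$, let $d\ge1$ and let $\varepsilon>0$. There are a proper closed subset of $Y$ containing $D$, and a constant $C$, such that every point $y$ of degree at most $d$ outside this subset satisfies
\[
h_{K_Y+D}(y)\le N^{(1)}(D,y)+\delta(F_0(y))+\varepsilon h_M(y)+C .
\]
\end{theorem}

Let $\mathbb A_{g,N}$ be the moduli space of principally polarized abelian varieties of dimension $g$ with a symplectic level $N$ structure.

\begin{cor}[cf. {\cite[Lemma 2.2]{Tur}}]\label{cor:uniform}
Let $N>12g$. Then $\#\mathbb A_{g,N}(F)$ is bounded as $F$ runs over the extensions of $\Q(\zeta_N)$ of any given degree.
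\end{cor}

\begin{proof}
Theorem \ref{thm:Vojta} with $D=0$ implies that the rational points of a variety of general type over a number field are not Zariski dense. Given this, the results of Abramovich and Voloch \cite[Theorem 1.7]{AV} and Abramovich \cite{Ab97} yield the stated bound for any variety all of whose positive dimensional subvarieties are of general type. The variety $\mathbb A_{g,N}$ has this property by a theorem of Brunebarbe \cite{Bru}.
\end{proof}

To avoid repeated extractions of subsequences, we fix a nonprincipal ultrafilter on $\mathbb N$. A property holds for \emph{almost all} $n$ if it holds on a set of the ultrafilter. Thus, for every property, either it or its negation holds for almost all $n$.

\begin{definition}
We denote by $\Omega$ the set of sequences $(a_n)$ of algebraic numbers of bounded degree, two sequences being identified if they agree for almost all $n$.
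\end{definition}

This is an algebraically closed field, and it contains $\Qbar$ as the constant sequences.

Any finite collection of varieties, morphisms and points over $\Omega$ spreads out over a finitely generated $\Qbar$-subalgebra $R\subset\Omega$. For almost all $n$, the $n$-th terms of the generators of $R$ define a point of $\Spec R$. These points have bounded degree, and almost all of them avoid any given proper closed subset. We indicate the fibers above them by an index $n$. In this way a variety $V$ over $\Omega$ gives varieties $V_n$ over $\Qbar$, and the points of $V(\Omega)$ are the classes of the sequences $y_n\in V_n(\Qbar)$ whose coordinates have bounded degree. Groups of homomorphisms between semiabelian varieties are finitely generated, so we may spread out all their elements at once.

\begin{remark}\label{rmk:generic}
An irreducible variety $S$ over $\Qbar$ has only countably many proper closed subsets. Hence a Zariski dense set of points of bounded degree contains a sequence $(s_n)$ that meets each proper closed subset finitely many times. Evaluation at the $s_n$ embeds $\Qbar(S)$ in $\Omega$. For the generic fiber $G$ of a scheme $\calG\to S$, we then have $G_n=G_{s_n}$ for almost all $n$.
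\end{remark}

A \emph{scale} is a sequence $H=(H_n)$ of real numbers $\ge1$ such that, for each $C$, we have $H_n>C$ for almost all $n$. For a real sequence $x$ we write $x=O(H)$ if there is a constant $C$ with $|x_n|\le CH_n$ for almost all $n$. We write $x=o(H)$ if this holds for every $C>0$. The symbols $O(1)$ and $o(1)$ are defined likewise, and inequalities between sequences are meant for almost all $n$. For $a\in\Omega$ let $h(a)=(h(a_n))$, and put
\[
\Omega_{O(H)}=\{a: h(a)=O(H)\},\qquad \Omega_{o(H)}=\{a:h(a)=o(H)\}.
\]
By the usual bounds for the heights of sums, products and roots of polynomials, these are algebraically closed subfields of $\Omega$ containing $\Qbar$. By Northcott's theorem, $h(a)=O(1)$ holds only for $a\in\Qbar$.

A finitely generated extension $k\subset\Omega$ of $\Qbar$ gives a tautological point $y\in Y(\Omega)$ on each projective model $Y$ of $k$. For $M$ ample on $Y$, we have $h_M(y)=o(H)$ if and only if $k\subset\Omega_{o(H)}$, and similarly with $O(H)$.

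Let $B$ be an abelian variety over such a field $k$, embedded by a symmetric very ample line bundle. For $z\in B(\Omega)$, let $h(z)$ and $\hh(z)$ be the sequences of the Weil heights and of the N\'eron--Tate heights of the points $z_n\in B_n(\Qbar)$. The theorem of Silverman and Tate (\cite[Theorem A]{Sil83}, \cite[Appendix A]{DGH}) gives
\begin{equation}\label{eq:ST}
|\hh(z)-h(z)|\le C\,(1+h(t)),
\end{equation}
where $t$ is a tuple of generators of $k$ and $C$ is independent of $z$. A different line bundle changes $\hh$ by a bounded factor. For $B=\G_m$ we put $\hh=h$.

\begin{definition}
Let $G$ be a semiabelian variety over $\Omega$ and let $P\in G(\Omega)$. The \emph{defect} $c(P)$ is the value taken, for almost all $n$, by the codimension in $G_n$ of the Zariski closure of $\Z\cdot P_n$.
\end{definition}

The defect is invariant under isogenies. We will bound it under the assumption that $\Z\cdot P$ is Zariski dense in $G$.

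\section{Unlikely intersections and small generators}\label{sec:small}

We first show that only flat subgroups contribute to the defect.

\begin{proposition}\label{prop:end}
Let $A$ be an abelian variety over $\Omega$. Then $\End(A_n)\otimes\Q=\End(A)\otimes\Q$ for almost all $n$, the endomorphisms of $A_n$ being taken over $\Qbar$.
\end{proposition}

\begin{proof}
We may assume $g=\dim A>0$. Fix a prime $N>192g$. Choose number fields $F_n\supset\Q(\zeta_N)$ of bounded degree such that $A$ and its $N$-torsion points are defined over
\[
F=\{(a_n)\in\Omega: a_n\in F_n\text{ for almost all }n\}.
\]
The field $\Omega$ is an algebraic closure of $F$. By \cite{Sbg}, the endomorphisms of $A$ are defined over $F$, and those of $A_n$ are defined over $F_n$ for almost all $n$. By Corollary \ref{cor:uniform} the sets $\mathbb A_{16g,N}(F_n)$ have bounded cardinality, so $\mathbb A_{16g,N}(F)$ is finite.

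Let $A'$ be an abelian variety over $F$ related to $A^2$ by an $F$-isogeny of degree a power of $2$. The $N$-torsion of $(A'\times A'^\vee)^4$ is rational over $F$, and by Zarhin's trick this variety has a principal polarization over $F$. It therefore gives a point of $\mathbb A_{16g,N}(F)$. An abelian variety over any field has only finitely many abelian subvarieties up to isomorphism \cite{LOZ}. Hence there are only finitely many $A'$ up to $F$-isomorphism.

By Tate's argument (\cite{Tate}, \cite[\S5]{Fal}), this finiteness implies that every Galois stable subspace of $V_2(A^2)$ is the image of an element of $\End(A^2)\otimes\Q_2$. Applying this to graphs of endomorphisms of $V_2A$, one obtains as usual
\begin{equation}\label{eq:Tate}
\End(A)\otimes\Z_2=\End_{\Gal(\Omega/F)}(T_2A).
\end{equation}

Now take any sequence $\alpha_n\in\End(A_n)$. For fixed $j$, the restrictions of the $\alpha_n$ to $A_n[2^j]$ are $F_n$-morphisms of finite schemes of fixed degree, so they define an $F$-endomorphism of $A[2^j]$. Letting $j$ vary, we get an element of the right-hand side of \eqref{eq:Tate}. Hence there is $\beta\in\End(A)$ such that $\alpha_n$ and $\beta_n$ agree on $A_n[2]$ for almost all $n$. As the sequence was arbitrary,
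\[
\End(A_n)=\End(A)+2\End(A_n)
\]
for almost all $n$. The cokernel of the injective specialization map $\End(A)\to\End(A_n)$ is then finitely generated and $2$-divisible, hence finite.
\end{proof}

For the rest of this section, $K$ is an algebraically closed subfield of $\Omega$, and $G=\prod_iB_i^{m_i}$ is a product over $K$ as in Section \ref{sec:setting}. We take $P=(P_i)\in G(K)$ with $\Z\cdot P$ Zariski dense. Put $E_i=\End(B_i)\otimes\Q$ and
\[
\Phi_i=\Hom(B_i^{m_i},B_i),\qquad \Lambda_{i,n}=\{\varphi\in\Phi_i:\varphi(P_{i,n})\text{ is torsion}\}.
\]
Then $\Lambda_{i,n}$ is a saturated sublattice of $\Phi_i$, stable under $\End(B_i)$. Apply Proposition \ref{prop:end} to the product of the abelian $B_i$. For almost all $n$, the $B_{i,n}$ are simple and pairwise nonisogenous, with endomorphism algebras $E_i$. Therefore
\begin{equation}\label{eq:defect}
c(P)=\sum_i\dim B_i\cdot\dim_{E_i}(\Lambda_{i,n}\otimes\Q)\qquad\text{for almost all }n.
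\end{equation}

\begin{definition}
The point $P$ is \emph{reduced} if, for every $i$, no proper $E_i$-subspace of $\Phi_i\otimes\Q$ contains $\Lambda_{i,n}$ for almost all $n$.
\end{definition}

\begin{lemma}\label{lem:reduce}
There is a surjective homomorphism $G\to\prod_iB_i^{w_i}$, with $w_i\ge0$, under which the image of $P$ is reduced and has defect $c(P)$.
\end{lemma}

\begin{proof}
Let $W_i$ be an $E_i$-subspace of least dimension among those that contain $\Lambda_{i,n}$ for almost all $n$. Choose an $E_i$-basis of $W_i$ consisting of elements of $\Phi_i$. It defines a surjection $B_i^{m_i}\to B_i^{w_i}$, which identifies $\Hom(B_i^{w_i},B_i)\otimes\Q$ with $W_i$. For almost all $n$, the space of relations of the image of $P_{i,n}$ is identified with $\Lambda_{i,n}\otimes\Q$. So the defect is unchanged by \eqref{eq:defect}, and the image is reduced by the minimality of the $W_i$.
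\end{proof}

The next lemma converts the relations into information on heights.

\begin{lemma}\label{lem:small}
Suppose that $P$ is reduced and that $K\subset\Omega_{O(H)}$ for a scale $H$. Fix $i$ with $m_i>0$. There are points $z_1,\dots,z_\rho\in B_i(\Omega)$ such that
\begin{enumerate}
\item $\hh(z_j)=o(H)$ for every $j$;
\item for almost all $n$, every coordinate of $P_{i,n}$ lies in $\Z z_{1,n}+\dots+\Z z_{\rho,n}$;
\item at least one $z_j$ has infinite order in $B_i(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\rho$ be the rank of $\Phi$ and fix a Euclidean norm on $\Phi\otimes\R$. Let $\Lambda_n^\perp$ be the lattice of the linear forms $\Phi\to\Z$ that vanish on $\Lambda_n$.

A fixed nonzero form $\ell$ cannot belong to $\Lambda_n^\perp$ for almost all $n$. Otherwise $\Lambda_n$, being stable under $\End(B)$, would lie for almost all $n$ in the proper $E$-subspace
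\[
\{\varphi\in\Phi\otimes\Q:\ell(e\varphi)=0\text{ for all }e\in E\}.
\]
There are finitely many forms of bounded norm. So, for each $C$ and almost all $n$, the lattice $\Lambda_n^\perp$ has no nonzero vector of norm at most $C$.

The lattice dual to $\Lambda_n^\perp$ is $\Phi/\Lambda_n$ with the quotient norm. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, all the successive minima of $\Phi/\Lambda_n$ are $o(1)$. Hence it has a basis, possibly empty, made of vectors of norm $o(1)$ \cite[Chapter V]{Cas}. Lift this basis to $\Phi$ and add a basis of $\Lambda_n$. We get a basis $\psi_{1,n},\dots,\psi_{\rho,n}$ of $\Phi$ with
\begin{equation}\label{eq:dist}
\operatorname{dist}(\psi_{j,n},\Lambda_n\otimes\R)=o(1).
\end{equation}

Put $z_{j,n}=\psi_{j,n}(P_n)$. The group $B_n$, its endomorphisms coming from $B$, and the point $P_n$ are all defined over a number field of bounded degree. So these sequences define points $z_j\in B(\Omega)$. The coordinate projections belong to $\Phi$, which gives (2).

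The function $\varphi\mapsto\hh(\varphi(P_n))$ extends to a positive semidefinite quadratic form on $\Phi\otimes\R$, or to a seminorm if $B=\G_m$. It vanishes on $\Lambda_n\otimes\R$, so it is invariant under translations by this subspace. For $\varphi$ in a fixed basis of $\Phi$ we have $\varphi(P)\in B(K)$, and thus $\hh(\varphi(P))=O(H)$ by \eqref{eq:ST}. The function is therefore $O(H)$ on the unit ball, and (1) follows from \eqref{eq:dist}.

Finally, if a positive integer killed all the $z_j$, then by (2) it would kill $P$. This is impossible because $\Z\cdot P$ is Zariski dense.
\end{proof}

\section{Bounding the height}\label{sec:height}

In this section $H$ is a scale. We first show that a small point of infinite order forces the moduli to be small. This requires the following property of fibered powers.

\begin{lemma}\label{lem:canonical}
Let $T$ be a smooth irreducible locally closed subvariety of $\mathbb A_{g,3}$ over $\Qbar$, and let $\calB\to T$ be the universal abelian scheme. Let $\overline T$ be a smooth projective compactification of $T$ that maps to the Satake compactification, and let $L$ be very ample on $\overline T$. For every integer $a\geq1$ there is $m\ge1$ with the following property. If $\pi:Y\to\overline T$ is a smooth projective compactification of the $m$-th fibered power $\calB^m\to T$, then $K_Y-a\pi^*L$ is linearly equivalent to an effective divisor.
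\end{lemma}

\begin{proof}
Let $\lambda$ be the Hodge line bundle. A power $\lambda^{e}$ extends to an ample line bundle on the Satake compactification, and its Hodge metric has logarithmic singularities along the boundary (\cite[\S3]{Fal}, \cite[Chapter V]{FC}). Its pullback to $\overline T$ is big. So, for a large multiple $m$ of $e$, the line bundle $\omega_{\overline T}\otimes\lambda^m(-aL)$ has a nonzero section $\eta$.

The canonical bundle of $\calB^m$ is the pullback of $\omega_T\otimes\lambda^m$. Hence, for each section $u$ of $\mathcal O(aL)$, the product $\eta u$ defines a holomorphic form of top degree on $\calB^m$. Integrating its square along the fibers gives a measure on $T$. Locally on $\overline T$, the density of this measure is bounded by a power of the logarithm of an equation of the boundary, so its mass is finite. The form is thus square integrable, and therefore it extends holomorphically to $Y$. Since the sections $u$ have no common zero, $\eta$ defines a regular section of $\omega_Y(-a\pi^*L)$.
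\end{proof}

\begin{proposition}\label{prop:moduli}
Let $t\in\mathbb A_{g,3}(\Omega_{O(H)})$ correspond to a geometrically simple abelian variety $B$. Suppose that $B(\Omega)$ contains a point $z$ of infinite order with $\hh(z)=o(H)$. Then $t\in\mathbb A_{g,3}(\Omega_{o(H)})$.
\end{proposition}

\begin{proof}
Let $T$ be the smooth locus of the Zariski closure of $t$ over $\Qbar$, and let $\overline T$ and $L$ be as in Lemma \ref{lem:canonical}. Suppose that $h_L(t)$ is not $o(H)$. Then there are positive constants $\kappa,C_0$ with
\[
\kappa H\le h_L(t)\le C_0H .
\]
By \eqref{eq:ST} we have $h(z)=O(H)$. Let $F_n$ be the field generated by $t_n$ and $z_n$ over a number field of definition of $\calB\to T$. It has bounded degree, and by \eqref{eq:disc} there is a constant $C_1$ with $\delta(F_n)\le C_1H_n$ for almost all $n$.

Choose $a$ with $a\kappa>C_1+1$, and take $m$ and $Y$ as in Lemma \ref{lem:canonical}. Let $M$ be ample on $Y$. Outside a proper closed subset of $Y$, the points $y=(y_1,\dots,y_m)$ of $\calB^m(\Qbar)$ satisfy
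\begin{align}
a\,h_L(\pi(y))&\le h_{K_Y}(y)+O(1),\label{eq:m1}\\
h_M(y)&\le C_2\Big(1+h_L(\pi(y))+\sum_l\hh(y_l)\Big)\label{eq:m2}
\end{align}
for a constant $C_2>0$. The first inequality comes from Lemma \ref{lem:canonical}, and the second from the theorem of Silverman and Tate. Apply Theorem \ref{thm:Vojta} with $D=0$, with $\varepsilon=1/(C_0C_2)$, and with $d$ a bound for the degrees of the $F_n$. Let $Y'\subsetneq Y$ be the union of its exceptional set and the previous closed subset.

Since $t$ is generic in $T$, the set $Y'$ meets the fiber $B^m$ in a proper closed subset. Since $B$ is geometrically simple and $z$ has infinite order, $(\Z\cdot z)^m$ is Zariski dense in $B^m_\Omega$. So there are integers $j_1,\dots,j_m$, independent of $n$, such that
\[
y=(j_1z,\dots,j_mz)\notin Y'.
\]
For almost all $n$ the point $y_n$ lies outside $Y'$, and it is defined over the compositum of $F_n$ with a fixed number field. Moreover $\hh(j_lz)=o(H)$, so \eqref{eq:m2} gives $h_M(y)\le C_0C_2H+o(H)$. Now \eqref{eq:m1}, Theorem \ref{thm:Vojta} and \eqref{eq:disc} give
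\[
a\kappa H\le h_{K_Y}(y)+O(1)\le (C_1+1)H+o(H),
\]
which contradicts the choice of $a$.
\end{proof}

The second bound concerns points of a group with small generators. The \emph{locus} of a point over an algebraically closed field $K_0$ is the smallest closed subvariety defined over $K_0$ that contains it.

\begin{proposition}\label{prop:coset}
Let $K_0\subset\Omega_{o(H)}$ be an algebraically closed field, and let $G=A\times\G_m^r$ with $A$ an abelian variety over $K_0$. Let $P\in G(\Omega)$ and $z_1,\dots,z_\rho\in G(\Omega_{o(H)})$ satisfy
\[
P_n\in\Z z_{1,n}+\dots+\Z z_{\rho,n}\qquad\text{for almost all }n.
\]
Let $V$ be the locus of $P$ over $K_0$, and let $G'$ be the identity component of its stabilizer. Then the image of $P$ in $G/G'$ is defined over $\Omega_{o(H)}$.
\end{proposition}

\begin{proof}
The hypotheses pass to $G/G'$. So we may assume that $V$ has finite stabilizer, and we must show that $P\in G(\Omega_{o(H)})$. This is clear if $V$ is a point. Otherwise, $V$ is of logarithmic general type \cite[Theorem 3]{Ab94}.

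Let $k\subset K_0$ be a finitely generated extension of $\Qbar$ over which $G$ and $V$ are defined. Let $\overline T$ be a projective model of $k$, with an ample divisor $L$. Let $u_1,\dots,u_r$ be the toric coordinates of $P$. By resolution of singularities, the field $k(P)=k(V)$ has a smooth projective model $Y$ over $\Qbar$ with the following properties:
\begin{itemize}
\item the inclusion of $k$ and the functions $u_l$ define morphisms $\pi:Y\to\overline T$ and $u_l:Y\to\PP^1$;
\item the generic fiber $Y_k$ of $\pi$ has a birational morphism onto the closure of $V$ in $A\times(\PP^1)^r$;
\item the reduced divisor $D$ of the zeros and poles of the $u_l$ has simple normal crossings.
\end{itemize}
Let $y\in Y(\Omega)$ be the tautological point.

The morphism $Y_k\setminus D\to V$ is proper and birational, so the restriction of $K_Y+D$ to $Y_k$ is big. Let $M$ be ample on $Y$. For some $b\ge1$, the divisor $b(K_Y+D)-M$ has a nonzero section on $Y_k$. Hence $b(K_Y+D)-M+a\pi^*L$ has a nonzero section on $Y$ for some $a\ge1$. As $y$ is generic and $h_L(\pi(y))=o(H)$, we get
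\begin{equation}\label{eq:c1}
h_M(y)\le b\,h_{K_Y+D}(y)+o(H).
\end{equation}

Let $F_0$ be a number field over which these models and morphisms are defined. Let $F_n$ be generated over $F_0$ by $\pi(y_n)$ and by the coordinates of the $z_{j,n}$. It is generated by a bounded number of elements of bounded degree and of height $o(H)$. So $F_n$ has bounded degree, and $\delta(F_n)=o(H)$ by \eqref{eq:disc}. By hypothesis $P_n$ is defined over $F_n$, and therefore so is $y_n$, for almost all $n$. Thus
\begin{equation}\label{eq:c2}
\delta(F_0(y_n))=o(H).
\end{equation}

Choose $\Sigma$ so large that the $u_l$ extend to morphisms on the model of $Y$. If $w$ contributes to $N^{(1)}(D,y_n)$, then some $u_{l,n}$ is not a unit at $w$. But $u_{l,n}$ is a product of integer powers of the $l$-th toric coordinates $\zeta_{jl,n}$ of the $z_{j,n}$. So, at a place $w'$ of $F_n$ above $w$, one of these coordinates is not a unit. Since $\mathrm Nw\le\mathrm Nw'$, it follows that
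\begin{equation}\label{eq:c3}
N^{(1)}(D,y_n)\le 2[F_n:\Q]\sum_{j,l}h(\zeta_{jl,n})=o(H).
\end{equation}

Apply Theorem \ref{thm:Vojta} with $\varepsilon=1/(2b)$. Almost all $y_n$ avoid the exceptional set, so \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3} give $h_M(y)\le\frac12h_M(y)+o(H)$. Hence $h_M(y)=o(H)$, that is, $k(P)\subset\Omega_{o(H)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:spec} and \ref{thm:gcd}}\label{sec:proofs}

The three theorems follow from a single inequality. Transcendence degrees are taken over $\Qbar$.

\begin{theorem}\label{thm:ineq}
Let $K\subset\Omega$ be an algebraically closed field of finite transcendence degree. Let $G$ be a split semiabelian variety over $K$, and let $P\in G(K)$ be such that $\Z\cdot P$ is Zariski dense. If $c(P)>0$, then
\[
c(P)\le\trdeg K-v(G).
\]
\end{theorem}

\begin{proof}
We argue by induction on $\trdeg K$. If $K=\Qbar$, the sequence $(G_n,P_n)$ is constant and $c(P)=0$. Otherwise, let $t_1,\dots,t_e$ be a transcendence basis of $K$ and put $H=1+\sum_j h(t_j)$. This is a scale by Northcott's theorem, and $K\subset\Omega_{O(H)}$. The field
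\[
K_0=K\cap\Omega_{o(H)}
\]
is algebraically closed and does not contain all the $t_j$. Hence $\trdeg K_0<\trdeg K$.

After an isogeny, we may assume that $G=\prod_iB_i^{m_i}$, and that each abelian $B_i$ carries a principal polarization and a level $3$ structure. By Lemma \ref{lem:reduce} we may also assume that $P$ is reduced: this preserves $c(P)$ and does not decrease $v(G)$. We discard the factors with $m_i=0$.

For each $i$, take the points given by Lemma \ref{lem:small}. If $B_i$ is abelian, parts (1) and (3) of that lemma allow us to apply Proposition \ref{prop:moduli}. The moduli point of $B_i$ is therefore defined over $K_0$. So $G$ descends to $K_0$, and in particular
\begin{equation}\label{eq:v}
v(G)\le\trdeg K_0.
\end{equation}
By \eqref{eq:ST}, applied to the models over $K_0$, the points of Lemma \ref{lem:small} are defined over $\Omega_{o(H)}$. Placing them in each coordinate of $B_i^{m_i}$ in turn, we obtain points of $G$ that satisfy the hypothesis of Proposition \ref{prop:coset}.

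Let $V$ and $G'$ be as in that proposition, and let $\overline P$ be the image of $P$ in $\overline G=G/G'$. The point $\overline P$ is defined over both $K$ and $\Omega_{o(H)}$, hence over $K_0$. Thus $V$ is a coset of $G'$, and
\[
\dim G'=\dim V\le\trdeg K-\trdeg K_0.
\]
The Zariski closure of $\Z\cdot P_n$ maps onto that of $\Z\cdot\overline P_n$. Therefore
\begin{equation}\label{eq:step}
c(P)\le\dim G'+c(\overline P)\le\trdeg K-\trdeg K_0+c(\overline P).
\end{equation}
If $c(\overline P)=0$, we conclude by \eqref{eq:v}. Otherwise, as $\Z\cdot\overline P$ is Zariski dense in $\overline G$, the inductive hypothesis gives
\[
c(\overline P)\le\trdeg K_0-v(\overline G)\le\trdeg K_0-v(G),
\]
and we conclude by \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the set in the statement is Zariski dense. Use a sequence in it to embed $\Qbar(S)$ in $\Omega$, as in Remark \ref{rmk:generic}, and let $K$ be the algebraic closure of $\Qbar(S)$ in $\Omega$. Then $c(P)>\dim S-v(G)\ge0$, which contradicts Theorem \ref{thm:ineq}.
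\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We may shrink $S$ and replace it by a finite cover, at the cost of increasing $d$. So we may assume that there is an isogeny from $\calA$ to a product of abelian schemes with geometrically simple generic fibers, all of whose endomorphisms are defined over $S$.

Suppose that injectivity fails on a Zariski dense set of points of degree at most $d$. A nonzero torsion section vanishes nowhere, so at each of these points a section in $\Gamma$ of infinite order vanishes. Hence there is a factor $B$ such that, on a Zariski dense set of points of degree at most $d$, some element of infinite order of the projection $\Gamma_B$ of $\Gamma$ vanishes.

Let $P_1,\dots,P_r$ be a maximal $\End(B)$-independent family in $\Gamma_B$. The multiples of $P=(P_1,\dots,P_r)$ are Zariski dense in $B^r$. At each point $s$ of our set, $\sigma_P(s)$ lies in the kernel of a nonzero homomorphism $B^r\to B$. This kernel has codimension $\dim B>\dim S-\var(B)$, which contradicts Theorem \ref{thm:main}.
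\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
Suppose that the conclusion fails. We get a sequence $(s_n)$ as in Remark \ref{rmk:generic}, and elements $Q_n\in\Gamma\setminus Z_\eta$ such that $y_n=\sigma_{Q_n}(s_n)$ lies in $Z$. Since $\Gamma$ is finitely generated, the $y_n$ have bounded degree, and they define a point $y\in Z_\eta(\Omega)$. Let $K_1$ be the algebraic closure of $\Qbar(S)$ in $\Omega$, and let $K$ be that of $K_1(y)$. If $V\subset Z_\eta$ is the locus of $y$ over $K_1$, then
\[
\trdeg K=\dim S+\dim V.
\]

Assume (i), and write $Q_n=a_nP$. For a fixed integer $j$ with $jP\notin Z_\eta$, the support of $D_{jP,Z}$ is a proper closed subset of $S$. So $a_n$ avoids any given finite set for almost all $n$.

Let $P'$ be a positive multiple of $(P,y)$ such that the Zariski closure $G_1$ of $\Z\cdot P'$ in $G\times G$ is connected. Let $p_1,p_2:G_1\to G$ be the projections. Since $p_1$ is surjective, looking at Lie algebras shows that $p_2-jp_1$ is surjective for all but finitely many integers $j$. A surjection of split semiabelian varieties has a right inverse up to multiplication by a positive integer, so it remains surjective on the fibers. Hence, for almost all $n$, the kernel of $p_2-a_np_1$ has codimension $\dim G$ in $G_{1,n}$. This kernel contains $P'_n$, so Theorem \ref{thm:ineq} gives
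\[
\dim G\le c(P')\le\trdeg K-v(G_1)\le\dim S+\dim Z_\eta-v(G).
\]
This contradicts (i).

Assume (ii), so that $G$ is an abelian variety. We claim that $V$ is a coset. To prove the claim we may apply an isogeny and suppose that $G=\prod_iB_i^{m_i}$ over $K_1$. For each $i$, choose a maximal $\End(B_i)$-independent family among the $B_i$-coordinates of the elements of $\Gamma$, and let $R$ be the tuple formed by all these families. Extend it to a maximal independent tuple $(R,y')$ by adding coordinates of $y$. Let $g'$ be the dimension of the product of the factors in which $y'$ lies.

The remaining coordinates of $y$ depend on $(R,y')$, so $V$ lies in a coset of dimension $g'$ defined over $K_1$. If $g'=0$ the claim follows. In general, every coordinate of $y'_n$ depends on $R_n$, because $Q_n\in\Gamma$. So $c(R,y')\ge g'$, and if $g'>0$ Theorem \ref{thm:ineq} gives
\[
g'\le\trdeg K-v(G)=\dim V.
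\]
This proves the claim.

Write $V=Q+G'$, with $Q\in G(K_1)$ and $G'$ an abelian subvariety. After shrinking $S$ and passing to a finite cover, we may assume that $Q$ and $G'$ are defined over $S$. For almost all $n$, the image of $Q_n-Q$ in $G/G'$ vanishes at $s_n$. By (ii), Theorem \ref{thm:spec} applies to the image of $\Gamma+\Z Q$ in $G/G'$. It shows that $Q_n-Q\in G'$ for almost all $n$. Then $Q_n\in V\subset Z_\eta$, contrary to the choice of $Q_n$.
\end{proof}

\end{document}
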